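# Cosmic censorship in higher dimensions with radial and tangential pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth spherical collapse in $N\ge6$ dimensions is known to give a covered central singularity for dust and for certain models with purely tangential pressure. We prove that this remains true with a radial pressure $p_r=k\rho$, for every smooth initial profile whose center collapses and all sufficiently small $k$. The anisotropy is arbitrary, provided that at high density it becomes negligible compared with the compactness. A bound by a small fixed multiple of the compactness is not enough, in any dimension. For nearly homogeneous cores the result holds for all $0\le k\le1$ with $(N-1)(1+3k)>4$.

## I. Introduction

Goswami and Joshi [1] observed that the naked singularities of dust collapse from smooth data [2] disappear when the spacetime dimension is $N\ge6$. Mahajan, Goswami and Joshi [3] extended this to two models with tangential pressure, one of them the Einstein cluster. They expand the singularity curve about the center and find that the apparent horizon forms ahead of the central singularity.

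Two restrictions limit that result. The radial pressure vanishes, so each shell obeys its own ordinary differential equation and no sound wave crosses the cloud. Also, the tangential pressure has one of two special forms, and the general case was left open in [3].

Later work has approached these restrictions in several ways. General Type I matter is treated in [4], by constructing classes of evolutions whose singularity curve is assumed to be expandable. Giambò and Quintavalle [5] classify the end states of an exactly soluble family in which the radial pressure is a given function of the shell label and the area radius. They assume a Taylor expansion at the singular point, and find that odd terms in it can produce naked singularities in any dimension. Other extensions concern generalized Vaidya matter [6] and dust in Lovelock gravity [7]. For perfect fluids with $p=k\rho$ in four dimensions, naked self-similar solutions exist [8]. Homogeneous collapse there has a growing mode for small $k$ [9], is unstable to kinks for $k\le1/3$ [10], and is stable for $k=1$ [11]. To our knowledge, censorship in higher dimensions has not been proved for matter that carries radial sound waves.

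Our aim is to remove both restrictions. We take $p_r=k\rho$, allow a general anisotropy subject to one decay condition, and solve the initial value problem up to the central singularity. No property of the singularity curve is assumed, and the absence of shell crossings and shocks near the center is proved. We obtain three results.

- For $N\ge6$ and any smooth data whose center collapses, the central singularity is covered for all $k$ in an interval $[0,k_0]$ with $k_0>0$ (Theorem 1). The case $k=0$ already contains the results of [1, 3].
- For nearly homogeneous cores the same holds whenever $0\le k\le 1$ and $(N-1)(1+3k)>4$ (Theorem 2). When this inequality is reversed, homogeneous collapse is nonlinearly unstable.
- If the anisotropy is merely bounded by a small multiple of the compactness, globally naked singularities can form in every dimension (Theorem 3). So the conclusion of [3] does not extend to all tangential pressures.

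The method comes from the study of blowup in nonlinear wave and fluid equations. We use similarity variables as in [12], and combine high order energy estimates with ordinary differential equations for the central Taylor coefficients, as is done for example in [13]. The new ingredient is a form of the Einstein equations whose estimates are uniform down to zero sound speed.

The paper is arranged as follows. Section II gives the field equations and the class of matter. Section III rescales them near the center, and Section IV shows that the core becomes homogeneous. The apparent horizon is located in Section V, which completes Theorems 1 and 2. Section VI constructs the naked singularity, and Section VII contains concluding remarks.

## II. Einstein equations, regularity and energy conditions

Put $d=N-1\ge3$ and $8\pi G=1$. In comoving coordinates the metric is

$$\mathrm g=-e^{2\nu}\mathrm dt^2+e^{2\psi}\mathrm dr^2+R^2\mathrm d\Omega^2_{N-2},\tag{1}$$

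where $t$ is proper time at the center and $R=r$ at $t=0$. Let $F$ be the mass function, and write

$$\alpha=e^\nu,\quad U=\dot R/\alpha,\quad \Gamma=e^{-\psi}R',\quad \mu=\frac{2\rho}{d(d-1)},\quad \bar\mu=\frac F{R^{d}},\quad \mathcal C=\frac F{R^{d-2}}.$$

Thus $\bar\mu$ is the mean of $\mu$ inside a shell and $\mathcal C$ is the compactness. A collapsing sphere is trapped when $\mathcal C>1$. The equations of state are

$$p_r=k\rho,\qquad p_\theta=p_r+\frac{w}{N-2}(\rho+p_r),\qquad w=\mathcal C\,\omega(\mathcal C,\bar\mu),\tag{2}$$

with a constant $k\in[0,1]$. Perfect fluids have $w=0$. The anisotropy $w$ is a function of $R$ and $F$, as in the quasi-local equations of state of [14]. For $k=0$ the mass $F$ labels the shells, so every law $w(r,R)$ has this form. The factor $\mathcal C$ makes the pressure isotropic at a regular center.

The Einstein equations are

$$\begin{gathered}F'=d\,\mu R^{d-1}R',\qquad \dot F=-dk\,\mu R^{d-1}\dot R,\qquad \Gamma^2=1+U^2-\mathcal C,\\ \nu'=-\frac k{1+k}\frac{\mu'}\mu+w\frac{R'}R,\qquad \frac{\dot\Gamma}\Gamma=\nu'\frac{\dot R}{R'}.\end{gathered}\tag{3}$$

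We call $\omega$ *admissible* if it is smooth on $[0,8]\times(0,\infty)$ and, for all $i,j\ge0$,

$$\sup_{0\le\mathcal C\le8}\big|\partial_{\mathcal C}^i(\bar\mu\,\partial_{\bar\mu})^j\omega\big|\to0\quad\text{as }\bar\mu\to\infty.\tag{4}$$

In short, $w=o(\mathcal C)$ at high density, at any rate and with either sign. In the regions considered below $|w|$ will be small. The weak energy condition then holds, and so does the dominant one if $k<1$.

Both models of [3] are admissible for $N\ge6$. The Einstein cluster has $w=L^2/(R^2+L^2)$. Smooth data give $L^2=F^{4/d}\Lambda(F^{2/d})$ near the center, with $\Lambda\ge0$ smooth, and we cut $\Lambda$ off away from zero. Then

$$\omega=\frac{\omega_1}{1+\mathcal C\omega_1},\qquad \omega_1=\bar\mu^{\,4/d-1}\Lambda\big(\mathcal C\bar\mu^{\,2/d-1}\big),\tag{5}$$

which satisfies (4) for $d>4$. The second model has $w=R^2G(R^2)$ with $G$ smooth, so $\omega=\bar\mu^{-1}G(\mathcal C/\bar\mu)$.

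We now use $t$ and a point $x\in\mathbb R^d$ with $|x|=R$ as coordinates. Put $\mathbf U=Ux/|x|$ and $D_t=\alpha^{-1}\partial_t+\mathbf U\cdot\nabla$, and let

$$\mathcal Af(x)=d\int_0^1f(\lambda x)\lambda^{d-1}\mathrm d\lambda$$

be the average of a radial function over a ball. Equations (3) take the Misner–Sharp form [15]

$$\begin{aligned}D_t\log\mu&=-(1+k)\big(\operatorname{div}\mathbf U+\omega\bar\mu\,x\cdot\mathbf U\big),\\ D_t\mathbf U&=\Gamma^2\nabla\nu-\Big(\frac{d-2}2\bar\mu+\frac{kd}2\mu\Big)x,\\ \nabla\nu&=-\frac k{1+k}\nabla\log\mu+\omega\bar\mu\,x,\end{aligned}\tag{6}$$

with $\nu(t,0)=0$, $\bar\mu=\mathcal A\mu$ and $\Gamma^2=1+|\mathbf U|^2-|x|^2\bar\mu$.

Conversely, (6) implies $\partial_t\mu+(1+k)\operatorname{div}(\alpha\mu\mathbf U)=0$, whose integral over a ball is the equation for $\dot F$. Differentiating $\Gamma^2$ then gives the equation for $\dot\Gamma$, and the angular Einstein equation follows from the Bianchi identity. So a smooth solution of (6) with $\Gamma>0$ defines a smooth spacetime, with metric

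$$-\alpha^2\mathrm dt^2+\Gamma^{-2}(\mathrm dR-\alpha U\mathrm dt)^2+R^2\mathrm d\Omega^2_{N-2}.$$

The initial data are a radial function $\mu_0>0$ and a radial vector field $\mathbf U_0$, both smooth near $x=0$. This is the evenness assumption of [3].

For $k=0$, the scale factor $v=\lim_{r\to0}R/r$ of the central shell obeys

$$\ddot v=v\bar\mu\Big[\omega(0,\bar\mu)-\frac{d-2}2\Big],\qquad \bar\mu=\frac{\mu_0(0)}{v^{d}},\qquad v(0)=1,\quad\dot v(0)=U_0'(0).\tag{7}$$

We say that *the center collapses* if the solution of (7) reaches $v=0$ in finite time. This is also assumed in [3]. For dust it holds whenever $U_0'(0)\le0$.

## III. Collapse equations near the center

Set

$$\gamma=\frac{d(1+k)}2,\qquad c=\gamma-1,\qquad a=\gamma(d-2).$$

We use the central density as a clock. Let $H=\mu(t,0)^{1/2}$ and $\mathrm ds=H\,\mathrm dt$, with $s=0$ at $t=0$. For a positive function $\eta(s)$, to be chosen later, put

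$$x=\frac\eta H\,y,\qquad \mu=H^2f,\qquad f=e^{(1+k)\phi},\qquad \mathbf U=\eta Z.\tag{8}$$

From now on spatial derivatives refer to $y$, which ranges over the unit ball $B\subset\mathbb R^d$. The unknown is $W=(\phi,\chi,\Pi)$, where

$$\chi=\operatorname{div}Z+d,\qquad \Pi=\sigma\nabla\phi,\qquad \sigma=\sqrt k/\eta .$$

Here $\sigma$ is the rescaled sound speed, and $\phi(s,0)=0$. Flat Friedmann collapse is $W=0$. We abbreviate $\chi(s,0)$ to $\chi(0)$.

The other fields are determined by $W$ and $H$:

$$\begin{gathered}Z=\Big(\frac{\mathcal A\chi}d-1\Big)y,\qquad q=\mathcal Af,\qquad Q=q\,\omega(\eta^2|y|^2q,\;H^2q),\\ \nabla\nu=\eta^2(Qy-\sigma\Pi),\qquad \Gamma^2=1+\eta^2\big(|Z|^2-|y|^2q\big).\end{gathered}\tag{9}$$

The first equation of (6), taken at the center, gives

$$\beta:=H_s/H=\gamma-\tfrac12(1+k)\chi(0).$$

Then $\alpha D_t=H\mathcal D$, where

$$\mathcal D=\partial_s+V\cdot\nabla,\qquad V=(\beta-\eta_s/\eta)\,y+\alpha Z .$$

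The second equation of (6) becomes

$$\mathcal DZ+\frac{\eta_s}\eta Z=\alpha\Big[\Gamma^2(Qy-\sigma\Pi)-\Big(\frac{d-2}2q+\frac{kd}2f\Big)y\Big].\tag{10}$$

A radial vector field is determined by its divergence, so we may replace (10) by its divergence. We also add the gradient of the equation for $\phi$. With $P=\chi-d+\eta^2Q\,y\cdot Z$, the result is

$$\begin{aligned}\mathcal D\phi&=\chi(0)-d-\alpha P,\\ \mathcal D\chi+\sigma\operatorname{div}(\alpha\Gamma^2\Pi)&=-\beta(\chi-d)-\partial_i(\alpha Z^j)\,\partial_jZ^i\\&\quad+\operatorname{div}\Big[\alpha\Big(\Gamma^2Q-\frac{d-2}2q-\frac{kd}2f\Big)y\Big],\\ \mathcal D\Pi_i+\sigma\,\partial_i(\alpha P)&=-\beta\Pi_i-\partial_i(\alpha Z^j)\,\Pi_j .\end{aligned}\tag{11}$$

In the second equation, $k\nabla f$ is to be read as $(1+k)f\eta^2\sigma\Pi$.

We may treat $\Pi$ as an independent unknown. Indeed, $\Xi=\Pi-\sigma\nabla\phi$ obeys $\mathcal D\Xi_i=-\beta\Xi_i-\partial_i(\alpha Z^j)\Xi_j$, so it stays zero. The condition $\phi(s,0)=0$ is preserved as well.

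Fix $m=5d$. Write $\|\cdot\|_l$ for the norm of $H^l(B)$, and $\|W\|=\|W\|_m$. Besides the usual Sobolev product, composition and commutator estimates [16], we need two facts.

(a) The operator $\mathcal A$ is bounded on each $H^l(B)$. This follows from $\|\nabla^j[f(\lambda\,\cdot)]\|_0\le\lambda^{j-d/2}\|\nabla^jf\|_0$.

(b) A radial vector field $Y$ satisfies $\|Y\|_{l+1}\le C\|\operatorname{div}Y\|_l$. This is elliptic regularity for the Dirichlet problem, because $Y$ is the gradient of a function that vanishes on $\partial B$.

We have $\operatorname{div}Z=\chi-d$ and $\operatorname{div}(qy)=d\,f$. Since $y\cdot\nabla q=d\,(f-q)$, the quantity $\operatorname{div}(Qy)$ is a smooth function of $y,q,f$. By (a), (b) and (9), the fields

$$Z,\quad qy,\quad Qy,\quad\alpha,\quad\Gamma^2,\quad V$$

are therefore smooth functions of $W\in H^m$ with values in $H^{m+1}$. It follows that (11) has the form

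$$\mathcal D\phi=\mathcal F_1,\qquad \mathcal D\chi+\sigma\alpha\Gamma^2\operatorname{div}\Pi=\mathcal F_2,\qquad \mathcal D\Pi+\sigma\alpha\nabla\chi=\mathcal F_3,\tag{12}$$

where $\mathcal F$ is a smooth map from $H^m$ to $H^m$. It also depends smoothly on $H,k,\eta,\sigma$, *including at $\eta=0$ and $\sigma=0$*. The same statements hold with $m-1$ in place of $m$.

System (12) is symmetric hyperbolic, with energies

$$E_l=\int_Be_l,\qquad e_l=a|\nabla^l\phi|^2+\Gamma^{-2}|\nabla^l\chi|^2+|\nabla^l\Pi|^2.$$

In $\mathrm dE_l/\mathrm ds$, the terms of order $l+1$ combine into a divergence, up to terms of order $l$. The outward flux through $\partial B$ is at least $(V_r-\sigma\alpha\Gamma)e_l$, where $V_r$ is the radial component of $V$. So the boundary term has a favourable sign, and no boundary condition is needed, as long as

$$V_r>\sigma\alpha\Gamma\quad\text{on }\partial B.\tag{13}$$

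Condition (13) says that no sound wave enters the ball. The weight in $e_l$ is controlled by $\mathcal D\Gamma=\alpha\Gamma Z\cdot\nabla\nu$.

The standard iteration for symmetric hyperbolic systems [16] now applies. It is bounded in $H^m$ and contracts in $H^{m-1}$, and the nonlocal terms enter only through the mapping properties just stated. It gives a unique local solution, which is smooth for smooth data. The solution continues while $\|W\|$ and $|\log H|$ stay bounded, and the inequalities (13), $\Gamma^2>0$ and $\mathcal C<8$ hold with a margin.

## IV. Collapse from smooth initial data

### A. Decay of the inhomogeneity

The size of the anisotropy is measured by

$$\varepsilon(H)=\max_{i+j\le m+1}\ \sup_{0\le\mathcal C\le8,\ \bar\mu\ge H^2/2}\big|\partial_{\mathcal C}^i(\bar\mu\,\partial_{\bar\mu})^j\omega\big|.$$

By (4), $\varepsilon$ is nonincreasing and tends to zero.

**Lemma.** *Let $I\subset[0,1]$ be compact, and let $\delta_0\ge1/4$ and $\sigma_0\ge0$ satisfy*

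$$\sigma_0<\delta_0,\qquad \frac{d(1-k)}4<\delta_0<c\quad\text{for all }k\in I.\tag{14}$$

*There is $\epsilon_0>0$, depending only on $d,I,\delta_0,\sigma_0$, with the following property. Let $k\in I$, and suppose that at $s=s_0$*

$$0<\eta\le2,\qquad\sigma\le\sigma_0,\qquad\|W\|+\varepsilon(H)\le\epsilon_0 .$$

*Continue $\eta$ by $\eta_s=(c-\delta_0)\,\eta\,(1-\eta/2)$. Then the solution exists for all $s\ge s_0$, and $\|W\|\to0$ as $s\to\infty$.*

Note that $d(1-k)/4<c$ is equivalent to $(N-1)(1+3k)>4$.

*Proof.* The function $\eta$ is nondecreasing and tends to 2. Hence $\sigma\le\sigma_0$, and $\delta:=c-\eta_s/\eta$ lies in $[\delta_0,c]$. All constants below depend only on $d,I,\delta_0,\sigma_0$.

We work on an interval where $\|W\|\le\epsilon_1$, with $\epsilon_1$ small and $\epsilon_0\le\epsilon_1$. There $\beta\ge\gamma/2$, so $H$ grows and $\varepsilon=\varepsilon(H)$ does not increase. Section III gives $\|Qy\|_{m+1}\le C\varepsilon$ and

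$$\|V-\delta y\|_{m+1}+\|\alpha-1\|_{m+1}+\|\Gamma^2-1\|_{m+1}\le C(\|W\|+\varepsilon).\tag{15}$$

In particular (13) holds, because $\sigma_0<\delta_0$.

*Step 1: the linear terms.* Since $k\nabla\phi=\eta^2\sigma\Pi$, we have $\|k\phi\|_{m+1}\le C\|W\|$. Moreover $\alpha=1-k\phi$, up to an error $O(\|W\|^2+\varepsilon)$ in $H^{m+1}$. Up to errors of this size in $H^m$, the three terms on the right of the second equation in (11) are

$$\gamma d-\gamma\chi-\gamma\chi(0),\qquad -d+2\chi+k\operatorname{div}(\phi y),\qquad -cd-a\phi-k\operatorname{div}(\phi y).$$

For the last one we used $\operatorname{div}(y\mathcal A\phi)=d\,\phi$. The constants cancel in the sum, and so do the terms $k\operatorname{div}(\phi y)$. In the third equation we use $\sigma\nabla\nu=-k\Pi+\sigma\eta^2Qy$. This gives

$$\begin{aligned}\mathcal D\phi&=-kd\,\phi-\chi+\chi(0)+\mathcal R_1,\\ \mathcal D\chi+\sigma\alpha\Gamma^2\operatorname{div}\Pi&=-a\phi-(c-1)\chi-\gamma\chi(0)+\mathcal R_2,\\ \mathcal D\Pi+\sigma\alpha\nabla\chi&=-(c+kd)\Pi+\mathcal R_3,\end{aligned}\tag{16}$$

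with $\|\mathcal R\|_m\le C(\|W\|^2+\varepsilon)$. The matrix coupling $\phi$ and $\chi$ is

$$M=\begin{pmatrix}kd&1\\a&c-1\end{pmatrix}.$$

It is symmetric for the quadratic form $a\phi^2+\chi^2$. Its trace is $kd+c-1$ and its determinant is $-cd(1-k)$, so its eigenvalues are

$$2c\qquad\text{and}\qquad-\tfrac12d(1-k).\tag{17}$$

*Step 2: high derivatives.* Apply $\nabla^l$ to (16), with $4d\le l\le m$. This removes the terms $\chi(0)$. The operator $\delta\,y\cdot\nabla$ contributes $-\delta(l-d/2)E_l$ to $\frac12\,\mathrm dE_l/\mathrm ds$, through its commutator with $\nabla^l$ and an integration by parts. By (17), the undifferentiated linear terms contribute at most $(d/2)E_l$. The boundary term is nonpositive.

By (15) and the commutator estimate, all other terms are bounded by $C\mathcal E$, where

$$\mathcal E=\|W\|\,(\|W\|^2+\varepsilon).$$

Since $\delta(l-d/2)-d/2\ge3d/8>1$, the sum $T_{2d}=\sum_{l=4d}^mE_l$ obeys

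$$\tfrac12\,\mathrm dT_{2d}/\mathrm ds\le-T_{2d}+C\mathcal E.\tag{18}$$

*Step 3: Taylor coefficients.* Let $\phi_j,\chi_j$ be the coefficients of $|y|^{2j}$ in $\phi,\chi$, so that $\phi_0=0$. In (16), replace $V$ by $\delta y$, and $\sigma\alpha\Gamma^2\operatorname{div}\Pi$ by $\sigma^2\nabla^2\phi$, where $\nabla^2$ here denotes the Laplacian. The resulting errors are $O(\|W\|^2+\varepsilon)$ in $H^{m-1}\subset C^{4d-2}$. Up to errors of that size we find, for $1\le j\le2d-1$,

$$\begin{aligned}\frac{\mathrm d\chi_0}{\mathrm ds}&=-2c\,\chi_0-2d\sigma^2\phi_1,\\ \frac{\mathrm d}{\mathrm ds}\binom{\phi_j}{\chi_j}&=-(2j\delta+M)\binom{\phi_j}{\chi_j}-\binom0{(2j+2)(2j+d)\sigma^2\phi_{j+1}}.\end{aligned}\tag{19}$$

Put $T_j=a\phi_j^2+\chi_j^2$ for $0\le j\le2d-1$, and $T_{2d+1}=0$. The Sobolev inequality applied to $\nabla^{4d}\phi$ gives $|\phi_{2d}|\le CT_{2d}^{1/2}$. Let

$$\kappa=\min\Big\{1,\ \min_{k\in I}\big(2\delta_0-\tfrac12d(1-k)\big)\Big\},$$

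which is positive by (14). Equations (17)–(19) and $2c\ge1$ yield

$$\tfrac12\,\mathrm dT_j/\mathrm ds\le-\kappa T_j+C(T_jT_{j+1})^{1/2}+C\mathcal E,\qquad0\le j\le2d.\tag{20}$$

*Step 4: closing the estimate.* Let $\mathcal L=\sum_{j=0}^{2d}A^jT_j$, with a large constant $A$. In the weighted sum of (20), the cross terms total at most $CA^{-1/2}\mathcal L$. Fix $A$ so that this is at most $\kappa\mathcal L/2$.

The quantity $\mathcal L$ is equivalent to $\|W\|^2$. To see this, note that $T_{2d}$ bounds $\nabla^{4d}\phi$ and $\nabla^{4d}\chi$ pointwise, while the other $T_j$ bound all their lower derivatives at the origin. Taylor's theorem then bounds $\|\phi\|_m$ and $\|\chi\|_m$. Finally $\|\Pi\|_{m-1}\le C\|\phi\|_m$, and $E_m$ contains the top derivatives of $\Pi$.

For small $\epsilon_1$ we thus have $\mathrm d\mathcal L^{1/2}/\mathrm ds\le-\frac\kappa4\mathcal L^{1/2}+C\varepsilon$, and so

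$$\|W(s)\|\le Ce^{-\kappa(s-s_0)/4}\|W(s_0)\|+C\int_{s_0}^se^{-\kappa(s-s')/4}\,\varepsilon(H(s'))\,\mathrm ds'.\tag{21}$$

The right side is at most $C\epsilon_0$, which is below $\epsilon_1/2$ if $\epsilon_0$ is small. By continuity the solution exists for all $s\ge s_0$. Since $H\to\infty$, we have $\varepsilon(H)\to0$, and (21) gives $\|W\|\to0$. ∎

### B. Arbitrary smooth data in $N\ge6$

For $d\ge5$ we can choose

$$\frac d4<\delta_0<\frac{d-2}2 .$$

Then (14) holds with $I=[0,1]$ and $\sigma_0=1$. This is the only place in this subsection where the dimension is restricted. Let $\epsilon_0$ be the corresponding constant. We show that any smooth data whose center collapses eventually satisfy the hypotheses of the Lemma, provided $k$ is small.

Consider first the solution of (7). Put $H^*=\bar\mu^{1/2}$ and $h=\dot v/(vH^*)$, and let $\mathrm ds=H^*\mathrm dt$. The first integral of (7) is

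$$\dot v^2=\mu_0(0)\Big[v^{2-d}-2\int_v^1\omega\big(0,\mu_0(0)\lambda^{-d}\big)\lambda^{1-d}\mathrm d\lambda\Big]+\text{const}.$$

By (4), the right side is $\mu_0(0)v^{2-d}(1+o(1))$ as $v\to0$. Hence $h\to-1$ and $H^*\to\infty$. Also $s\to\infty$, because $\mathrm d\log v=h\,\mathrm ds$. In the variable $s$, equation (7) reads

$$h_s=-\beta^*h-h^2+\omega(0,H^{*2})-\frac{d-2}2,\qquad \beta^*=\frac{H^*_s}{H^*}=-\frac d2h .$$

This is exactly system (11) at $k=\eta=\sigma=0$, for the $y$-independent solution

$$W^*=\big(0,\;d\,(h+1),\;0\big),\qquad H=H^*.$$

Since $W^*\to0$, we can fix $s_1$ with $\|W^*(s_1)\|+\varepsilon(H^*(s_1)/2)\le\epsilon_0/2$. Next fix $K>0$ with $\beta^*+h+K\ge2$ on $[0,s_1]$. On this interval choose

$$\eta=\eta_0e^{-Ks},\qquad\text{so that}\qquad\sigma=\sigma_1e^{Ks},\quad k=\eta_0^2\sigma_1^2 .$$

We regard $\eta_0$ and $\sigma_1$ as independent small parameters. When both vanish, the reference solution has $V=(\beta^*+h+K)y$. So (13) holds with a margin for nearby solutions and small parameters.

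The rescaled initial data are the given data restricted to a ball of radius $\eta_0/H(0)$. Therefore $\|W(0)-W^*(0)\|\le C\eta_0$. Because $W^*$ does not depend on $y$, the difference $W-W^*$ solves (12) with the same left side. Its right side is the difference of two values of the smooth map $\mathcal F$, and has $H^m$ norm at most

$$C\big(\|W-W^*\|+|H-H^*|+\eta_0+\sigma_1\big),$$

as long as the sum in parentheses is small. The same bound holds for $|(H-H^*)_s|$. The energy estimates for $0\le l\le m$ and Gronwall's inequality now show that, for small $\eta_0$ and $\sigma_1$, the solution exists on $[0,s_1]$ and

$$\|W-W^*\|+|H-H^*|\le C(\eta_0+\sigma_1)\tag{22}$$

there. This constant depends on the data and on $\omega$.

Fix $\eta_0>0$ and $\bar\sigma>0$ so small that, for every $0\le\sigma_1\le\bar\sigma$, we have at $s=s_1$

$$\|W-W^*\|\le\epsilon_0/2,\qquad H\ge H^*/2,\qquad\sigma\le1,\qquad\eta\le2 .$$

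The Lemma then applies from $s_0=s_1$, for every $k$ with

$$0\le k\le k_0:=\eta_0^2\bar\sigma^2 .$$

The argument uses only the smallness of the initial difference. So, with slightly smaller $\eta_0$ and $\bar\sigma$, one value of $k_0$ serves for all data close to the given ones in $H^{m+1}$.

### C. Nearly homogeneous cores

Now let $N\ge4$, and fix any $k\in[0,1]$ with $(N-1)(1+3k)>4$. Since $c\ge(1+3k)/2>\sqrt k$, we can choose $\eta(0)=\eta_0$ with $\sqrt k/c<\eta_0<1$. Condition (14) holds with $I=\{k\}$, $\sigma_0=\sqrt k/\eta_0$ and $\delta_0$ close to $c$. The Lemma therefore applies from $s_0=0$ to all data with

$$\|\phi\|_{m+1}+\|\chi\|_m+\varepsilon(H)<\epsilon\quad\text{at }s=0,\tag{23}$$

for a suitable $\epsilon>0$. These data form a nonempty open set. For a perfect fluid $\varepsilon=0$, and otherwise (23) asks for a high central density. The initial ball contains no trapped sphere, because $\mathcal C=\eta_0^2|y|^2q<1$ there.

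The reverse inequality $(N-1)(1+3k)<4$ means $N=4$ and $k<1/9$. In that case homogeneous collapse is unstable. Take $w=0$ and $\eta\equiv2$, so that $\delta=c\ge1/2$ and $\sigma<c$. Steps 1 and 2 and equations (19) are unchanged.

By (17), the matrix $2c+M$ for $j=1$ now has the negative eigenvalue $-\kappa_1$, where $\kappa_1=(1-9k)/2$. Every other decay rate in (18) and (19) is at least $1/2\ge\kappa_1$. Write $T_1=\vartheta^2+\vartheta_+^2$, with $\vartheta$ the component along the growing eigenvector, and put $\mathcal G=2A\vartheta^2-\mathcal L$. Then $\mathcal G\le\mathcal L$. Estimating the cross terms as in Step 4, for large $A$ and small $\|W\|$ we get

$$\tfrac12\,\mathrm d\mathcal G/\mathrm ds\ge(\kappa_1-CA^{-1/2})\mathcal L-C_A\mathcal L^{3/2}\ge\tfrac12\kappa_1\mathcal L\ge\tfrac12\kappa_1\mathcal G .$$

Data with $(\phi,\chi)$ equal to a small multiple of $|y|^2$ times the growing eigenvector have $\mathcal G>0$. However small they are, the solution leaves a fixed neighbourhood of $W=0$. For small $k$ this agrees with the single growing mode found in [9].

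## V. Behaviour of the apparent horizon

Consider a solution to which the Lemma applies. As $s\to\infty$ we have $W\to0$, $\eta\to2$ and $\beta\to\gamma$. The time $t_*=\int_0^\infty H^{-1}\mathrm ds$ is thus finite. Put $\tau=t_*-t$. From $\mathrm d(H^{-1})/\mathrm dt=-\beta$ we obtain $\gamma\tau H\to1$.

The solution is smooth on the region $0\le t<t_*$, $R\le R_B(t):=\eta/H$, and is determined there by the initial data. In particular, this region contains no shell crossing and no shock. It has three further properties.

**(i)** *As $\tau\to0$ we have $R_B\sim2\gamma\tau$ and, uniformly for $R\le R_B$,*

$$\rho\sim\frac{2(N-2)}{(N-1)(1+k)^2\,\tau^2},\qquad \frac UR\sim-\frac1{\gamma\tau},\qquad\Gamma\to1,\qquad w\to0 .$$

This follows from (8), (9) and $W\to0$. So the center ends in a curvature singularity at $t_*$, and the core approaches flat Friedmann collapse.

**(ii)** *For small $\tau$ the region contains a single apparent horizon, at $R_{ah}\sim\gamma\tau$, and the spheres with $R_{ah}<R\le R_B$ are trapped. Every shell with small $r>0$ becomes trapped before $t_*$.*

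Indeed, $\mathcal C=\eta^2|y|^2q$, with $\eta\to2$ and $q\to1$ in $C^1$. At late times $\mathcal C$ therefore increases with $|y|$, and equals 1 at a single radius, which tends to $1/2$. Also $U<0$. A shell moves according to $\mathrm d|y|/\mathrm ds=V_r$, and $V_r\ge\delta_0|y|/2$ at late times. So a shell that lies inside the horizon at a late time crosses it at a finite value of $s$, that is, before $t_*$. This is the criterion for a covered singularity used in [1, 3].

**(iii)** *For $t$ close to $t_*$, the future light cone of the central point at time $t$ becomes trapped, and its area radius never exceeds $R_B(t)$. This holds in every spherically symmetric $C^2$ continuation of the region that obeys the null energy condition.*

Along an outgoing radial ray $\mathrm dR/\mathrm dt=\alpha(U+\Gamma)$. At late times this gives

$$\frac{\mathrm d|y|}{\mathrm ds}=V_r+\frac{\alpha\Gamma}\eta\ge\frac13 .$$

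The ray reaches $|y|=1$ at a finite $s$, and the sphere there is trapped. Up to that point $R\le R_B(t)$, because $R_B$ is decreasing. Beyond it, the Raychaudhuri equation makes $R$ a concave function of the affine parameter, so $R$ keeps decreasing.

The first ray leaving a visible central singularity is a limit of these cones as $t\to t_*$, and has positive area radius. Since $R_B\to0$, no such ray exists. The singularity is therefore covered in a sense that does not depend on the slicing. Together with Sections IV B and IV C, this proves the following two results.

**Theorem 1.** *Let $N\ge6$ and let $\omega$ be admissible. Take any smooth initial data with positive central density whose center collapses. There is $k_0>0$ such that, for every $0\le k\le k_0$, the solution with equations of state (2) forms a central singularity in finite time. This singularity is covered, and (i)–(iii) hold. The same $k_0$ serves for a neighbourhood of the data.*

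**Theorem 2.** *Let $N\ge4$, $0\le k\le1$ and $(N-1)(1+3k)>4$, and let $\omega$ be admissible. All smooth data in the open set (23) form a covered central singularity with properties (i)–(iii).*

## VI. Collapse with $w=w(\mathcal C)$

We now show that the decay in (4) is needed. Take $k=0$ and put $n=d-2$. We use the area-radius coordinates of Ori and Magli [17], in the form given in [5]. That small tangential pressures can uncover the Oppenheimer–Snyder singularity in four dimensions was shown in [18]. Here the equation of state is a fixed function of the compactness, and the dimension is arbitrary.

Let $\ell(r)=F^{1/n}$ and $\xi=R/\ell=\mathcal C^{-1/n}$. Choose a smooth nonincreasing function $\zeta$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. For $0<b\le2^{-n-1}$ and large $X$, define

$$g^2=1-bX^{-n}\zeta(\xi/X),\qquad u^2=g^2-1+\xi^{-n},\qquad w=\frac\xi g\frac{\mathrm dg}{\mathrm d\xi}.\tag{24}$$

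Then $1/2\le g^2\le1$ and $\xi^{-n}/2\le u^2\le\xi^{-n}$. The function $w$ is supported in $X\le\xi\le2X$, where $0\le w\le CbX^{-n}$. Hence $0\le w\le Cb\,\mathcal C$, with $C$ independent of $b$ and $X$. We fix $b$ as small as we please.

Take the homogeneous data $\mu_0=H_0^2$, $U_0=-H_0r$ on $r\le r_b$. Choose $r_b$ so small that $\xi>2X$ throughout the initial cloud. Equations (3) give $F=H_0^2r^d$, $\Gamma=g(\xi)$ and $U=-u(\xi)$.

Write $e^\psi=u\Delta$, so that $R'=gu\Delta$. In the coordinates $(r,R)$,

$$e^\nu\mathrm dt=g\Delta\,\mathrm dr-\mathrm dR/u .$$

The remaining equation, $\nu'=wR'/R$, is equivalent to $g\,\partial_R\Delta+\partial_r(1/u)=0$. Its solution with $R'=1$ initially is $\Delta=\ell'(r)D(\xi)$, where

$$D(\xi)=\frac\xi{gu}-\frac2d\,\xi^{d/2}+J(\xi),\qquad J(\xi)=\int_\xi^\infty\Big(\frac{1-w}{gu}-\xi'^{\,n/2}\Big)\mathrm d\xi'.\tag{25}$$

To check this, note that $\mathrm dD/\mathrm d\xi=(\xi/g)\,\mathrm d(1/u)/\mathrm d\xi$. Also $D=(n/d)\xi^{d/2}$ for $\xi\ge2X$, which gives $R'=R/r$ there. The region $\xi\ge2X$ is exactly flat Friedmann dust, and it contains the initial slice and the regular center.

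From (24),

$$\frac1{gu}\ge\xi^{n/2}\Big[1+\frac b2\Big(\frac\xi X\Big)^n\zeta(\xi/X)\Big],\qquad\int_0^\infty\frac w{gu}\,\mathrm d\xi\le CX^{1-n/2}.$$

So the first two terms of $D$ sum to at least $(n/d)\xi^{d/2}$, and $J\ge-CX^{1-n/2}$ everywhere. For $\xi\le X/2$ and large $X$,

$$J\ge\frac b2X^{-n}\int_{X/2}^X\xi'^{\,3n/2}\,\mathrm d\xi'-CX^{1-n/2}\ge c_1X^{d/2},$$

with $c_1>0$ independent of $X$. Thus $D>0$ for all $\xi>0$ when $X$ is large. There is no shell crossing, and the metric is smooth inside the cloud away from the singularity.

Outgoing radial null geodesics obey $\mathrm dR/\mathrm dr=u(g-u)\Delta$, that is,

$$\ell\,\frac{\mathrm d\xi}{\mathrm d\ell}=S(\xi):=u(g-u)D-\xi .\tag{26}$$

For $\xi\ge2X$ we have $S=(n/d)\,\xi\,(1-\xi^{-n/2})-\xi<0$. At $\xi=2$ we have $g\to1$, $u\to2^{-n/2}$ and $D\to\infty$ as $X\to\infty$, so $S(2)>0$ for large $X$. Hence $S$ has a zero $\xi_*\in(2,2X)$, and $R=\xi_*\ell(r)$ is an outgoing null geodesic.

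Along this geodesic $\rho\propto\ell^{-2}$ by (3), so as $r\to0$ it has its past end at the central singularity. It reaches the surface $r=r_b$ with $\mathcal C=\xi_*^{-n}<1$. Since $p_r=0$, the cloud matches to a Schwarzschild–Tangherlini exterior. The ray enters this exterior outside the horizon and escapes to infinity. We have proved:

**Theorem 3.** *For every $N\ge4$ and $\epsilon>0$ there is a smooth function $\omega(\mathcal C)$, with $0\le\omega\le\epsilon$ and compact support in $(0,1)$, with the following property. For the equations of state (2) with $k=0$, marginally bound Oppenheimer–Snyder data of small compactness form a globally naked central singularity.*

This matter has $0\le p_\theta\le\epsilon\rho$, so for small $\epsilon$ it obeys the dominant and strong energy conditions. All the derivatives in (4) are bounded, and only their decay fails.

## VII. Conclusion

We close with some remarks.

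1. The censorship found in [1, 3] for $N\ge6$ does not rely on the absence of radial pressure. For any given smooth collapsing data it persists under a small radial pressure. This includes perfect fluids, and the Einstein cluster law (5) with a radial pressure added.

2. For $p_r=0$, the question left open in [3] has a sharp answer in terms of the order of the anisotropy. Censorship holds in $N\ge6$ for all laws with $w=o(\mathcal C)$ in the sense of (4). It can fail in every dimension for $w=O(\mathcal C)$, however small the constant.

3. Theorem 1 is false for $N=4$ and $N=5$, where smooth dust already forms naked singularities [2, 5]. The slowest mode in (19), at $\delta=c$, has decay rate $\frac12[(N-1)(1+3k)-4]$. For dust this gives the familiar condition $N\ge6$. Pressure lowers the threshold, so that nearly homogeneous collapse is covered for every $k>0$ in five dimensions and for $k>1/9$ in four. The kink perturbations of [10] are not smooth and do not conflict with this. Below the threshold we have shown instability, not visibility.

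4. The bound $k_0$ depends on the data, and we make no claim for arbitrary data at a fixed $k>0$. Theorems 1 and 2 concern the central singularity in spherical symmetry. Like [1, 3], they do not exclude shocks or shell crossings elsewhere in the cloud.
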